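\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb R}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\lam{\lambda}\def\sig{\sigma}\def\eps{\epsilon}
\def\cB{\mathcal B}\def\cK{\mathcal K}\def\cZ{\mathcal Z}

\title{Instance-optimal debiasing in the presence of strong signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference on one coefficient of a high-dimensional linear model with Gaussian design and unknown covariance. Li (2020) proved that strong coefficients do not count toward the usual sparsity requirement $s\log p\ll\sqrt n$, assuming the irrepresentable condition, a sparse column of the precision matrix, and $s\log p\ll n$. We remove these assumptions and find the order of the remaining bias. It is an explicit function $B$ of the weak entries of the coefficient vector and the weak entries of the precision column. One estimator attains it without knowing either vector or the noise level. The estimator runs in polynomial time with up to $cn/\log p$ strong signals, and with an exhaustive search it allows $cn$. In the sparse setting it is asymptotically normal, with no loss of variance, as soon as one of the two vectors has $o(\sqrt n/\log p)$ weak entries. We prove a matching lower bound for every pair of magnitude profiles with at most $p^\kappa$ nonzero entries, $\kappa<1/2$. Up to constant factors in the error and the sample size, our estimator is as accurate as any estimator that is told both profiles.
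\end{abstract}

\section{Introduction}

\subsection{Background}
Let $y=X\beta+\eps$, where the rows of $X\in\R^{n\times p}$ are independent $N(0,\Sigma)$, the noise level is $\sig$, and $\Theta=\Sigma^{-1}$ is unknown. We want a confidence interval for one coefficient $\beta_j$. Write $s=\|\beta\|_0$. The debiased Lasso \cite{ZZ,vdG,JM14} is asymptotically normal when $s\log p\ll\sqrt n$. Cai and Guo \cite{CG} showed that this cannot be improved in the worst case over $s$-sparse vectors. Two lines of work go beyond that worst case.

The first uses the $j$-th column of $\Theta$. If this column has $s_\Theta$ nonzero entries, the relevant sparsity is $\min(s,s_\Theta)$. Javanmard and Montanari \cite{JM18} and Bellec and Zhang \cite{BZ} give upper and lower bounds of this form, and \cite{BZ} also covers known $\Theta$. Dense $\beta$ is treated in \cite{BFZ,SB}. Bradic, Chernozhukov, Newey and Zhu \cite{BCNZ} find the boundary of root-$n$ estimation when both vectors are approximately sparse with polynomial decay. In these results a large coefficient counts at least as much as a small one.

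The second line uses signal strength. Theorem 3.6(ii) of Li \cite{Li} shows that a bootstrapped debiased Lasso is asymptotically normal under the irrepresentable condition if
\begin{equation}\label{eq:li}
s\log p\ll n,\qquad \max\{s_-,\|\Theta_{(S_+)^c,j}\|_0\}\log p\ll\sqrt n .
\end{equation}
There $S_+$ is the set of coefficients above a multiple of $\rho_S\sqrt{\log p/n}$, and $s_-$ counts the other nonzero coefficients. The factor $\rho_S$ depends on $\Sigma$ and can be of order $\sqrt s$. Li, Zheng, Zhou and Zhu \cite{HOT} allow $o(\max\{n/\log p,n/s_0\})$ strong signals, where $s_0$ is the row sparsity of $\Theta$, and weak signals with $\ell_1$-norm $o(1/\sqrt{\log p})$. They take as input a screened set that contains every strong signal and whose randomness does not affect the inference. Yi and Zhang \cite{YZ} also treat strong and weak signals separately.

These papers give sufficient conditions, or minimax rates over large classes. We ask what accuracy is possible for given magnitudes of the entries of $\beta$ and of the $j$-th column of $\Theta$.

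\subsection{Strong and weak signals}
Write $\{-j\}=\{1,\dots,p\}\setminus\{j\}$, and take complements of index sets in $\{-j\}$. Let $\lam_0=\sqrt{\log p/n}$ and $\lam=A\lam_0$. The constant $A$ enters only the analysis. The set of \emph{strong signals} is
\begin{equation}\label{eq:S}
S_+=\argmin_{T\subseteq\{-j\}}\big\{\log(\sig^2+\|\beta_{T^c}\|_2^2)+\lam^2|T|\big\},\qquad s_+=|S_+|,
\end{equation}
where we take a minimizer of smallest size. Let $b=\beta_{(S_+)^c}$ be the weak part of $\beta_{-j}$. Let $g$ be the weak part of $\Theta_{-j,j}$, obtained by setting to zero the entries larger than $\lam$ in absolute value. Put
\[
\rho=\|b\|_2,\qquad \tau^2=\sig^2+\rho^2,\qquad s_-=\|b\|_0,\qquad d_-=\|g\|_0 .
\]
From here on $S_+$ and $s_-$ have this meaning. Comparing $S_+$ with $S_+\setminus M$ and with $S_+\cup I$ gives, for $M\subseteq S_+$ and $I\subseteq(S_+)^c$,
\begin{equation}\label{eq:poly}
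\|\beta_M\|_2^2\ge\tau^2(e^{\lam^2|M|}-1),\qquad \tau^2-\|b_I\|_2^2\ge\tau^2e^{-\lam^2|I|}.
\end{equation}
Hence strong entries are at least $\lam\tau$ in absolute value, and weak entries are at most $\lam\tau$. If $s\log p\ll n$, then $\tau/\sig\to1$, so this is the threshold of \cite{Li} without the factor $\rho_S$. For larger $s$, undetected signals act as additional noise, and \eqref{eq:S} accounts for this. The definition is modeled on the maximum decodable set of a multiple access channel \cite{MK}.

The quantity that governs the bias is
\begin{equation}\label{eq:B}
B=\min_{I,J\subseteq\{-j\}}\big\{\lam\|b_I\|_1+\lam\tau\|g_J\|_1+\|b_{I^c}\|_2\|g_{J^c}\|_2\big\}.
\end{equation}
Taking $I$ and $J$ empty or full shows that
\begin{equation}\label{eq:Bsimple}
B\le\min\{\lam\|b\|_1,\ \lam\tau\|g\|_1,\ \|b\|_2\|g\|_2\},\qquad B\le\lam^2\tau\min\{s_-,d_-\}.
\end{equation}

\subsection{Summary of our contributions}
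We assume only that $\Sigma$ has bounded spectrum, that the noise is sub-Gaussian, and that $s_+$ is not too large. Neither $\beta$ nor $\Theta$ has to be sparse.

\textbf{(a)} We construct an estimator with error $O_P(\tau/\sqrt n+B)$ (Theorem \ref{thm:bias}). It runs in polynomial time if $s_+\le cn/\log p$. With an exhaustive search it allows $s_+\le cn$.

\textbf{(b)} It is asymptotically normal if $\rho\ll\sig$ and $B\ll\sig/\sqrt n$ (Theorem \ref{thm:clt}). In particular, the irrepresentable condition can be dropped and \eqref{eq:li} can be replaced by
\[
s_-\log p\ll n,\qquad \min\{s_-,d_-\}\log p\ll\sqrt n .
\]
The maximum becomes a minimum, and only the weak entries of the precision column are counted.

\textbf{(c)} The rate $\tau/\sqrt n+B$ is a lower bound even for estimators that know the magnitudes of all entries of both vectors, and $B\ll\sig/\sqrt n$ is necessary for normal inference at the parametric rate (Theorem \ref{thm:low}). The lower bound uses a smaller constant $A$, which amounts to a constant factor in the sample size (Corollary \ref{cor:opt}).

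\subsection{Notations}
Put $D=X_j$, $Z=X_{-j}$, $\gamma=-\Theta_{-j,j}/\Theta_{j,j}$ and $v=D-Z\gamma$. Then $v\sim N(0,I/\Theta_{j,j})$ is independent of $Z$. For a vector $x$, we write $x_I$ for $x$ with the entries outside $I$ set to zero, and $\|x\|=\|x\|_2$. The projection onto the span of the columns indexed by $T$ is $P_T$, and $P_T^\perp=I-P_T$. We write $a\ll a'$ for $a=o(a')$.

Limits are taken along arbitrary sequences of models with $n,p\to\infty$ and $\log p\ll n$, so all statements are uniform. ``With high probability'' means with probability tending to one. Constants $c,C>0$ may change from line to line.

\subsection{Organization of the rest of the paper}
Section \ref{sec:proc} describes the estimator and Section \ref{sec:theory} states the results. Section \ref{sec:disc} discusses their limits. The proofs are in Section \ref{sec:pf} and the Appendix.

\section{Debiasing after double selection}\label{sec:proc}

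\subsection{The procedure for constructing confidence intervals}
Let $n=2m$ and split the sample into two folds of size $m$. The tuning constants are $K_0,a_0,a_1,a_2$.

\begin{enumerate}
\item[(i)] (Selection.) On one fold, select $\widehat S\subseteq\{-j\}$ from the regression of $y$ on $Z$, keeping $D$ in the model. Select $\widehat U$ from the regression of $D$ on $Z$. The rules are in Section \ref{sec:sel}. Let $T=\widehat S\cup\widehat U$.

\item[(ii)] (Debiasing.) On the other fold, compute $\hat\sig_T^2=\|P^\perp_{T\cup\{j\}}y\|^2/(m-|T|-1)$. Let $\bar\sig$ be the integer power of $2$ in $[\hat\sig_T,2\hat\sig_T)$. With $\mu_1=a_1\lam_0$ and $\mu_2=a_2\bar\sig\lam_0$, compute
\[
\hat\gamma=\argmin_{x}\Big\{\frac{\|D-Zx\|^2}{2m}+\mu_1\|x_{T^c}\|_1\Big\},\qquad
\tilde\beta=\argmin_{x}\Big\{\frac{\|y-Xx\|^2}{2m}+\mu_2\|x_{T^c}\|_1\Big\}.
\]
Note that $\tilde\beta_j$ is not penalized. Set
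\[
w=D-Z\hat\gamma,\qquad z_T=\frac{w}{\langle w,D\rangle},\qquad
\hat\beta_j(T)=\tilde\beta_j+\langle z_T,y-X\tilde\beta\rangle .
\]

\item[(iii)] (Averaging.) Exchange the folds and repeat. Let $\hat\beta_j$ and $\hat\sig^2$ be the averages of the two values of $\hat\beta_j(T)$ and of $\hat\sig_T^2$. Let $\hat z\in\R^n$ be one half of the concatenation of the two vectors $z_T$. The confidence interval is $\hat\beta_j\pm\Phi^{-1}(1-\alpha/2)\,\hat\sig\|\hat z\|$.
\end{enumerate}

The ingredients are known. A correction score that is exactly orthogonal to the selected columns is the idea of \cite{Li} and \cite{HOT}. Double selection is from \cite{BCH}, and cross-fitting is as in \cite{DML}. No bootstrap step is used.

\subsection{The selection rules}\label{sec:sel}
Let $Q(T)$ be the residual sum of squares of the regression in step (i) with the variables in $T$. Put $\omega=a_0\lam_0^2$ and $k_0=\lceil K_0/\omega\rceil$.

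\emph{Stepwise rule.} Start from $T=\emptyset$. If some $i\in T$ has $Q(T\setminus\{i\})<e^{\omega}Q(T)$, delete it. Otherwise, if $|T|<k_0$ and some $i\notin T$ has $Q(T\cup\{i\})<e^{-2\omega}Q(T)$, add it. Stop when neither move is available.

This is a forward--backward search in the spirit of \cite{TZ}. Each move lowers $\log Q(T)+3\omega|T|/2$ by at least $\omega/2$. So the search ends, at a set $T$, within $2\omega^{-1}\log\{Q(\emptyset)/Q(T)\}$ moves.

\emph{Exhaustive rule.} Minimize $\log Q(T)+\omega|T|$ over $|T|\le m/4$. This is an extended BIC \cite{CC}.

We always obtain $\widehat U$ by the stepwise rule. For $\widehat S$ either rule may be used.

\section{Theoretical properties}\label{sec:theory}

\begin{condition}[Gaussian design]\label{c1}
The rows of $X$ are i.i.d.\ $N(0,\Sigma)$, and the eigenvalues of $\Sigma$ lie in a fixed interval $[C_{\min},C_{\max}]\subset(0,\infty)$.
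\end{condition}
\begin{condition}[Sub-Gaussian errors]\label{c2}
The $\eps_i$ are i.i.d.\ and independent of $X$, with mean $0$, variance $\sig^2>0$ and sub-Gaussian norm at most $K\sig$.
\end{condition}
\begin{condition}[Number of strong signals]\label{c3}
We have $s_+\le c_*n/\log p$ if $\widehat S$ is stepwise, and $s_+\le c_*n$ if $\widehat S$ is exhaustive.
\end{condition}

The tuning constants, the constant $c_*>0$ and a constant $A_1\ge1$ are chosen in the proofs. They depend only on $C_{\min},C_{\max},K$. In Sections \ref{sec:prelim} and \ref{sec:main} we fix any $A\ge A_1$.

By \eqref{eq:S}, $s_+\le\min\{s,\lam^{-2}\log(1+\|\beta_{-j}\|^2/\sig^2)\}$. So for $A$ large enough, Condition \ref{c3} holds for the stepwise rule whenever $\|\beta\|/\sig$ is bounded. It holds for the exhaustive rule whenever $\|\beta\|/\sig$ is bounded by a fixed power of $p$.

\subsection{Preliminary lemmas}\label{sec:prelim}
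Without the irrepresentable condition, the selection may miss strong signals and include null variables. The first lemma bounds both errors in terms of the weak signals alone. Let $U_+=\{i\neq j:|\Theta_{i,j}|>\lam\}$.

\begin{lemma}[Selection]\label{lem:sel}
Under Conditions \ref{c1}--\ref{c3}, with high probability
\[
\|\beta_{S_+\setminus\widehat S}\|\le C\rho,\qquad \|\gamma_{U_+\setminus\widehat U}\|\le C\|g\| .
\]
If $\rho\le\sig$, then also $|\widehat S\triangle S_+|\le C\rho^2/(\sig\lam_0)^2$ with high probability.
\end{lemma}

The next lemma analyzes step (ii) for a nonrandom set. Part (c) controls the dependence between the correction score and the noise. In \cite{Li} this is done by assuming that the precision column is sparse.

\begin{lemma}[One fold]\label{lem:fold}
Assume Conditions \ref{c1} and \ref{c2}. Let $T,T'\subseteq\{-j\}$ be nonrandom with $|T\cup T'|\le m/3-1$. Put $u=\beta_{T^c}$, $\eta=\gamma_{T^c}$, $t^2=\sig^2+\|u\|^2$, and
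\begin{align*}
R_1&=\min_I\{\lam_0\|u_I\|_1+\|\eta\|\|u_{I^c}\|\}+\|u\|^2/t,\\
R_2&=\min_J\{t\lam_0\|\eta_J\|_1+\|u\|\|\eta_{J^c}\|\}+t\|\eta\|^2 .
\end{align*}
The following hold uniformly in $T$ and $T'$.
\begin{enumerate}
\item[(a)] $\hat\beta_j(T)-\beta_j=\langle z_T,\eps\rangle+O_P(\min\{R_1,R_2\}+\|u\|/\sqrt n)$.
\item[(b)] $c/m\le\|z_T\|^2\le(1+o_P(1))\Theta_{j,j}/(m-|T|)$ with high probability. Also $\hat\sig_T^2=(1+o_P(1))(\sig^2+e_T^2)$ for a number $e_T^2\in[C_{\min}\|u\|^2,C_{\max}\|u\|^2]$.
\item[(c)] $\|z_T-z_{T'}\|\le C\lam_0\sqrt{|T\triangle T'|/m}$ with high probability.
\end{enumerate}
\end{lemma}

The last lemma connects $B$ to both the upper and the lower bound. For vectors $x,g$ and $r\ge0$, define
\begin{align*}
\cK(x,r)&=\min_I\{\lam\|x_I\|_1+r\|x_{I^c}\|\},\\
\cB(x,g)&=\min_{I,J}\{\lam\|x_I\|_1+\lam\|g_J\|_1+\|x_{I^c}\|\|g_{J^c}\|\}.
\end{align*}
Then $\cB$ is symmetric in its arguments, and $B=\tau\cB(b/\tau,g)$.

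\begin{lemma}\label{lem:B}
Let $\lam>0$ and $\|x\|_\infty,\|g\|_\infty\le\lam$.
\begin{enumerate}
\item[(a)] If $\|x\|\le\|g\|$, then $\|x\|^2\le\cK(x,\|g\|)\le2\cB(x,g)$.
\item[(b)] The entries of $x$ and of $g$ can be partitioned into groups $x^{(1)},\dots,x^{(L)}$ and $g^{(1)},\dots,g^{(L)}$, each of squared norm at most $2\lam^2$, so that $\sum_l\|x^{(l)}\|\|g^{(l)}\|\ge\cB(x,g)/8$.
\end{enumerate}
\end{lemma}

\subsection{Main theorems}\label{sec:main}

\begin{theorem}[The remaining bias]\label{thm:bias}
Assume Conditions \ref{c1}--\ref{c3}. There is a vector $z^*\in\R^n$, depending only on $X$ and $S_+$, such that $c\le n\|z^*\|^2\le C$ with high probability and
\[
\hat\beta_j-\beta_j=\langle z^*,\eps\rangle+O_P\big(B+\rho/\sqrt n\big).
\]
In particular, $\hat\beta_j-\beta_j=O_P(\tau/\sqrt n+B)$.
\end{theorem}

\begin{theorem}[Asymptotic normality]\label{thm:clt}
Assume Conditions \ref{c1}--\ref{c3}. If $\rho\ll\sig$ and $B\ll\sig/\sqrt n$, then
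\begin{equation}\label{eq:clt}
\sup_{x\in\R}\big|\P\big(\hat\beta_j-\beta_j\le x\,\hat\sig\|\hat z\|\big)-\Phi(x)\big|\to0 .
\end{equation}
If in addition $s_+\ll n$, then $n\hat\sig^2\|\hat z\|^2\le(1+o_P(1))\,\sig^2\Theta_{j,j}$.
\end{theorem}

Thus splitting the sample does not raise the variance above that of the debiased Lasso. Since $\rho^2\le s_-\lam^2\tau^2$, the second bound in \eqref{eq:Bsimple} gives the following.

\begin{corollary}\label{cor:count}
Under Conditions \ref{c1}--\ref{c3}, \eqref{eq:clt} holds if $s_-\log p\ll n$ and $\min\{s_-,d_-\}\log p\ll\sqrt n$.
\end{corollary}

When $s\log p\ll n$, the stepwise rule suffices, and $s_-$ is at most the number of nonzero coefficients below $2A\sig\sqrt{\log p/n}$. The factor $\rho_S$ in \cite{Li} is bounded below. So, once the tuning constant in \cite{Li} is large enough, the corollary covers every case of \eqref{eq:li}. It also covers the condition $\min(s,s_\Theta)\log p\ll\sqrt n$ of \cite{JM18,BZ} in this range. It applies, for instance, when both vectors have nearly $n/\log p$ strong entries and one of them has nearly $n/\log p$ weak entries as well.

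For an example beyond $s\log p\ll n$, let $\beta_{-j}$ have $s\le c_*n$ nonzero entries, all of size $h\sig$. The criterion in \eqref{eq:S} is then concave in the number of these entries that $T$ contains. If $\log(1+sh^2)>s\lam^2$, all of them are strong. Then $B=\rho=0$, and \eqref{eq:clt} holds for the exhaustive rule whatever $\Theta$ is. Otherwise all of them are weak, even though $h$ may be much larger than $\lam$. This parallels the all-or-nothing transition for recovery in \cite{RXZ}.

\subsection{Optimality}
Fix $G>0$ and $\kappa<1/2$. Let $\sig>0$, and let $\beta^0,\theta^0\in\R^{p-1}$ satisfy
\begin{equation}\label{eq:prof}
\|\theta^0\|\le G,\qquad \|\beta^0\|_0+\|\theta^0\|_0\le p^\kappa .
\end{equation}
Let $\Xi=\Xi(\beta^0,\theta^0,\sig)$ be the set of models with the following properties.
\begin{itemize}
\item The noise is $N(0,\sig^2I)$, independent of $X$, and $\beta_j$ is arbitrary.
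\item Condition \ref{c1} holds with $C_{\min}=\frac12(1+G)^{-4}$ and $C_{\max}=\frac32(1+G)^4$.
\item $\beta_{-j}$ is a signed permutation of $\beta^0$, and $\Theta_{-j,j}$ is a signed permutation of $\theta^0$. The two permutations may differ.
\end{itemize}
For a given $\lam$, the numbers $s_+$, $\tau$ and $B$ are constant on $\Xi$.

\begin{theorem}[Lower bound for every pair of profiles]\label{thm:low}
There are $A_0,c>0$, depending only on $G$ and $\kappa$, such that the following hold whenever $0<A\le A_0$ and \eqref{eq:prof} holds.
\begin{enumerate}
\item[(a)] For large $n$ and $p$, every estimator $\check\beta$ satisfies
\[
\sup_\Xi\P\big(|\check\beta-\beta_j|\ge c(\tau/\sqrt n+B)\big)\ge1/3 .
\]
Every interval with coverage at least $3/4$ on $\Xi$ has maximal expected length at least $c(\tau/\sqrt n+B)$.
\item[(b)] Suppose $\liminf\sqrt nB/\sig>0$, and let $C'$ be any constant. There is no pair $(\check\beta,\check e)$ such that, uniformly on $\Xi$, $(\check\beta-\beta_j)/\check e$ converges in law to $N(0,1)$ and $\P(0<\check e\le C'\sig/\sqrt n)\to1$.
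\end{enumerate}
\end{theorem}

The value $\lam=A\sqrt{\log p/n}$ with $A\ge A_1$ is admissible in Theorem \ref{thm:low} at sample size $n'=\lfloor(A_0/A)^2n\rfloor$. Combining Theorems \ref{thm:bias} and \ref{thm:low} therefore gives the following.

\begin{corollary}[Instance optimality]\label{cor:opt}
Let $A\ge A_1$, and assume \eqref{eq:prof} and Condition \ref{c3}. With $n$ observations, $\hat\beta_j$ has error $O_P(\tau/\sqrt n+B)$ uniformly on $\Xi$. With $n'$ observations, every estimator, even one that knows $\beta^0$, $\theta^0$ and $\sig$, has error at least $c(\tau/\sqrt n+B)$ with probability at least $1/3$ at some point of $\Xi$.
\end{corollary}

\section{Discussion}\label{sec:disc}
The difficulty of estimating $\beta_j$ is determined by the weak parts of $\beta$ and of the precision column, through $\tau$ and $B$. Several limits of this result should be noted.

The bounds match up to a constant factor in the sample size, and we do not identify the sharp constant. Some restriction on the supports is needed in \eqref{eq:prof}: for $p\le n/2$, least squares has error of order $\sig/\sqrt n$ however large $B$ is. When $\rho$ is not $o(\sig)$, we obtain the optimal rate but no limit law. The exhaustive rule takes exponential time.

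Our results concern a new estimator, and say nothing about the bootstrap estimator of \cite{Li} without the irrepresentable condition. Unlike \cite{BCNZ}, we use a Gaussian design. The tuning constants come from the proofs and have not been studied numerically.

\section{Proofs of main lemmas and theorems}\label{sec:pf}
We use three standard facts, with $m$ rows throughout. Let $k_1=\lfloor c_1m/\log p\rfloor$ for a small constant $c_1$.

\textbf{(F1)} An $m\times d$ standard Gaussian matrix, $d\le m$, has all singular values within $\sqrt d+x$ of $\sqrt m$ with probability at least $1-2e^{-x^2/2}$ \cite{DS}. Take $x=\sqrt m/10$ and a union bound. For a nonrandom set $U$ with $|U|\le m/3$, it follows that with high probability all matrices $X_{U\cup J}$ with $|J|\le k_1$ have singular values in $[c\sqrt m,C\sqrt m]$.

\textbf{(F2)} If $\Pi$ is a projection of rank $d$ that is independent of $\eps$, then $\P(\|\Pi\eps\|^2>C\sig^2(d+x))\le e^{-x}$ \cite{HKZ}. The same holds for $v$.

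\textbf{(F3)} The residual of the Lasso with design $V$ and penalty $\mu$ is the projection of the response onto $\{r:\|V^Tr\|_\infty\le m\mu\}$. The fitted vector is a $1$-Lipschitz function of the response \cite{TT}.

\subsection{Proof of Lemma \ref{lem:sel}}
We treat both regressions at once and write them as $Y=Vu+e$. In the first, $(Y,V,u,e,S)=(y,X,\beta,\eps,S_+)$, and every projection in this proof also includes column $j$. In the second, $(Y,V,u,e,S)=(D,Z,\gamma,v,U_+)$.

In this proof $\sig^2$ is the variance of $e_i$, $\rho=\|u_{S^c}\|$ and $\tau^2=\sig^2+\rho^2$. In the second regression, $\rho\le C\|g\|$ and $\tau\le C$. In both regressions,
\begin{equation}\label{eq:strong}
\|u_M\|^2\ge c\lam^2\tau^2|M|\qquad\text{for all }M\subseteq S .
\end{equation}

The constants $c,C$ here do not depend on $K_0,a_0,A$. We choose a small constant $c_0\le1/24$, then $K_0$, then $a_0\ge32$, then $A_1$, and we put $c_*=c_0/a_0$. In every case $|S|\le c_0m$. For the stepwise rule, $|S|\le c_0/\omega$. In the second regression this follows from $|U_+|\le C/\lam^2$.

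\emph{Step 1: a good event.} Let $f=Vu_{S^c}$ and $\xi=f+e$. For a set $T$, put
\[
M=S\setminus T,\quad N=T\setminus S,\quad \ell=|M|,\quad k=|N|,\quad x=\|u_M\|,\quad q=Q(T)/m,
\]
and $\delta=\|\Pi\xi\|^2/m$, where $\Pi=P_{S\cup T}-P_{S\cap T}$.

With high probability, (F1) holds for $S$ (with column $j$ added in the first regression), $\|f\|^2\le Cm\rho^2$, and $m\sig^2/2\le\|e\|^2\le2m\sig^2$. At most $p^d$ sets $T$ have $k+\ell=d$. So (F2) and a union bound give, for all $T$ with $k+\ell\le k_1$,
\begin{equation}\label{eq:good}
\delta\le C\{\rho^2+\sig^2\lam_0^2(k+\ell)\},\qquad q\ge\sig^2/4 .
\end{equation}
For the second bound, let $\Pi'$ project onto the span of $f$ and the range of $P_{S\cup T}$. Then $Q(T)\ge\|e\|^2-\|\Pi'e\|^2$, and $\|\Pi'e\|^2\le C(c_0+c_1)m\sig^2\le m\sig^2/4$.

The residual is $r=P_T^\perp Y=h+P_T^\perp\xi$, where $h=P_T^\perp Vu_M$. By (F1), $c\sqrt m\,x\le\|h\|\le C\sqrt m\,x$. Therefore
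\begin{equation}\label{eq:q}
cx^2-C\tau^2\le q\le C(x^2+\tau^2).
\end{equation}

\emph{Step 2: local optimality.} Let $k+\ell\le k_1$. Suppose that $Q(T\cup\{i\})\ge e^{-2\omega}Q(T)$ for all $i\notin T$. Since $Q(T)-Q(T\cup\{i\})=\langle V_i,r\rangle^2/\|P_T^\perp V_i\|^2$, we get $|\langle V_i,r\rangle|\le Cm\sqrt{\omega q}$ for $i\in M$. The vector $h$ lies in the range of $\Pi$, so
\[
\|h\|^2-\|h\|\sqrt{m\delta}\le\langle h,r\rangle=\langle Vu_M,r\rangle\le Cmx\sqrt{\ell\omega q}.
\]
Using $x\le C\|h\|/\sqrt m$, we obtain
\begin{equation}\label{eq:add}
x^2\le C(\delta+\ell\omega q).
\end{equation}

Suppose next that $Q(T\setminus\{i\})\ge e^{\omega}Q(T)$ for all $i\in T$. The least squares coefficients $\hat c$ on $T$ then satisfy $\hat c_i^2\|V_i\|^2\ge\omega Q(T)$. Hence $\|\hat c_N\|^2\ge ck\omega q$. Moreover,
\[
P^\perp_{S\cap T}V\hat c_N=(P_T-P_{S\cap T})Y=(P_T-P_{S\cap T})(Vu_M+\xi).
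\]
Taking norms and using (F1) gives
\begin{equation}\label{eq:del}
k\omega q\le C(x^2+\delta).
\end{equation}

Now suppose that both inequalities hold and that $\ell\omega\le c_0$. By \eqref{eq:strong}, $\ell\omega\tau^2\le C(a_0/A^2)x^2$. Insert \eqref{eq:good} and \eqref{eq:q} into \eqref{eq:add}:
\[
x^2\le C(\rho^2+\sig^2\lam_0^2k)+C(c_0+a_0/A^2)x^2 .
\]
The last term is absorbed into the left side. Then \eqref{eq:del} and \eqref{eq:good} give $k\omega\sig^2\le C(\rho^2+\sig^2\lam_0^2k)$. For $a_0$ large we conclude that
\begin{equation}\label{eq:concl}
k\omega\sig^2\le C\rho^2,\qquad x^2\le C\rho^2,\qquad \ell\lam^2\tau^2\le C\rho^2 .
\end{equation}
These inequalities imply the assertions of the lemma for $T$.

\emph{Step 3: the stepwise rule.} Its output $T$ has $k+\ell\le k_0+|S|\le k_1$ for $a_0$ large. It has $\ell\omega\le c_0$ and satisfies \eqref{eq:del}. If $|T|<k_0$, it also satisfies \eqref{eq:add}, and \eqref{eq:concl} holds.

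If $|T|=k_0$, then $k\omega\ge K_0/2$. Since $\delta\le C\tau^2$, inequality \eqref{eq:del} gives $K_0q\le C(x^2+\tau^2)$. For $K_0$ large, \eqref{eq:q} then gives $x^2\le C\tau^2$, and so $K_0\sig^2/4\le C\tau^2$. For $K_0$ large this forces $\rho>\sig$. Hence $x^2\le C\rho^2$, which is all that is claimed in that case.

\emph{Step 4: the exhaustive rule.} We first show that with high probability, for all $|T|\le m/4$,
\begin{equation}\label{eq:ball}
Q(T)\ge cm(\sig^2+\|u_{T^c}\|^2)\,e^{-16\lam_0^2(k+\ell)} .
\end{equation}
Fix $T$. Then $Q(T)=\|P_T^\perp(\zeta+e)\|^2$, where $\zeta\sim N(0,e_T^2I)$ is independent of $e$ and of $X_{T\cup\{j\}}$, and $e_T^2\ge C_{\min}\|u_{T^c}\|^2$. Bounding the Gaussian density by its maximum gives $\P(Q(T)<\nu^2me_T^2)\le(C\nu)^{m/2}$ for $C\nu\le1$.

Also $Q(T)\ge\|\Pi''e\|^2$, where $\Pi''$ projects onto the orthogonal complement of $\zeta$ and $X_{T\cup\{j\}}$. This subspace is uniformly distributed, is independent of $e$, and has dimension $d\ge m/2$. For such a subspace, $\P(\|\Pi''e\|^2\le\nu'\|e\|^2d/m)\le(3\nu')^{d/2}$ when $\nu'<1$ \cite[Lemma 2.2]{DG}. Thus $\P(Q(T)\le\nu^2\|e\|^2)\le(C\nu)^{m/2}$.

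Take $\nu=(2C)^{-1}p^{-4(k+\ell)/m}$. Both probabilities are then at most $2^{-m/2}p^{-2(k+\ell)}$, and a union bound proves \eqref{eq:ball}.

The minimizer $T$ satisfies $Q(T)\le Q(S)e^{\omega(\ell-k)}\le Cm\tau^2e^{\omega(\ell-k)}$. With \eqref{eq:ball} and $a_0\ge32$, this yields
\begin{equation}\label{eq:coarse}
\sig^2+x^2\le C\tau^2e^{3\omega\ell/2-\omega k/2}.
\end{equation}
By \eqref{eq:poly}, $x^2\ge\tau^2(e^{\lam^2\ell}-1)$. Since $\lam^2\ge3\omega$, it follows that $\lam^2\ell\le C$, and then $x^2\le C\tau^2$. This settles the case $\rho>\sig$.

If $\rho\le\sig$, then \eqref{eq:coarse} also gives $\omega k\le C$. So $k+\ell\le k_1$, $\ell\omega\le c_0$ and $|T|\le m/4-1$. The minimizer satisfies both hypotheses of Step 2, and \eqref{eq:concl} holds. \qed

\subsection{Proof of Lemma \ref{lem:fold}}
Write $P=P_T^\perp$, $P'=P^\perp_{T\cup\{j\}}$, $\hat\eta=\hat\gamma_{T^c}$ and $\hat u=\tilde\beta_{T^c}$. Fix sets $I$ and $J$ that attain the minima in $R_1$ and $R_2$.

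We have $P'y=P'(\zeta+\eps)$, with $\zeta\sim N(0,e_T^2I)$ independent of $\eps$ and $P'$. Chebyshev's inequality gives the claim on $\hat\sig_T^2$. So with high probability $\bar\sig$ lies in a nonrandom set of boundedly many values, all in $[ct,Ct]$.

We work on the event of high probability where, in addition:
\begin{itemize}
\item (F1) holds for $T\cup T'\cup\{j\}$;
\item $\|Zx\|\le C\sqrt m\|x\|$ for $x=u,\eta,u_{I^c},\eta_{J^c}$;
\item $\|Z^TPv\|_\infty\le m\mu_1/2$ and $\max\{\|Z^TP\eps\|_\infty,\|Z^TP'\eps\|_\infty\}\le m\mu_2/2$.
\end{itemize}
The last item holds for large $a_1,a_2$ by sub-Gaussian tail bounds.

After profiling out the unpenalized coordinates, $\hat\eta$ is a Lasso solution with design $PZ$ and response $P(Z\eta+v)$. Likewise, $\hat u$ is a Lasso solution with design $P'Z$ and response $P'(Zu+\eps)$. Let $\bar u$ be a Lasso solution with design $PZ$, response $P(Zu+\eps)=P(y-\beta_jD)$ and penalty $\mu_2$. Lemma \ref{lem:lasso} gives
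\begin{gather}
\|PZ(\eta-\hat\eta)\|\le C\sqrt m\|\eta\|,\qquad \|PZ(u-\bar u)\|\le C\sqrt m\|u\|,\label{eq:l2}\\
\mu_1\|\hat\eta\|_1\le C\|\eta\|^2,\qquad \mu_2\|\hat u\|_1\le C\|u\|^2,\label{eq:l1}\\
\|\hat\eta\|_0\le C\|\eta\|^2/\mu_1^2\le k_1/2,\qquad \max\{\|\hat u\|_0,\|\bar u\|_0\}\le C\|u\|^2/\mu_2^2\le k_1/2.\label{eq:l0}
\end{gather}
The bounds by $k_1/2$ hold for large $a_1,a_2$, because $\|\eta\|\le C$ and $\|u\|\le t$. No sparsity of $u$ or $\eta$ is used.

\emph{Proof of (b).} By (F3), $w$ is the projection of $D$ onto $\{r:Z_T^Tr=0,\ \|Z^Tr\|_\infty\le m\mu_1\}$. This set contains $0$ and $Pv$. Hence $\|w\|\le\|D\|$ and $\|D-w\|\le\|D-Pv\|$. The second inequality reads
\[
2\langle w,D\rangle-\|w\|^2\ge H:=\|Pv\|^2+2\langle PZ\eta,v\rangle=\frac{m-|T|}{\Theta_{j,j}}+O_P(\sqrt m).
\]
So $\langle w,D\rangle\ge H/2\ge cm$, and $\|z_T\|^{-2}=\langle w,D\rangle^2/\|w\|^2\ge2\langle w,D\rangle-\|w\|^2\ge H$. The lower bound on $\|z_T\|$ follows from $\langle z_T,D\rangle=1$.

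\emph{Proof of (a).} Let $E=\hat\beta_j(T)-\beta_j-\langle z_T,\eps\rangle$. Then
\[
E=\frac{\langle w,Z(u-\hat u)\rangle}{\langle w,D\rangle},\qquad w=Pv+PZ(\eta-\hat\eta).
\]
Split $u=u_I+u_{I^c}$, and use $\|Z^Tw\|_\infty\le m\mu_1$ and \eqref{eq:l2}:
\[
|\langle w,Z(u-\hat u)\rangle|\le m\mu_1(\|u_I\|_1+\|\hat u\|_1)+|\langle v,PZu_{I^c}\rangle|+Cm\|\eta\|\|u_{I^c}\| .
\]
The middle term is $O_P(\sqrt m\|u\|)$, and $\mu_1\|\hat u\|_1\le C\|u\|^2/t$ by \eqref{eq:l1}. Thus $E=O_P(R_1+\|u\|/\sqrt n)$.

For the bound with $R_2$, we first replace $\hat u$ by $\bar u$. For each of the boundedly many values of $\mu_2$, the vector $PZ(u-\bar u)$ is a function of $(Z,\eps)$, and so is independent of $v$. By \eqref{eq:l2}, $\langle v,PZ(u-\bar u)\rangle=O_P(\sqrt m\|u\|)$. The KKT conditions give $\|Z^TPZ(u-\bar u)\|_\infty\le2m\mu_2$. Therefore
\begin{align}
|\langle w,Z(u-\bar u)\rangle|&\le O_P(\sqrt m\|u\|)+2m\mu_2(\|\eta_J\|_1+\|\hat\eta\|_1)+Cm\|\eta_{J^c}\|\|u\|\nonumber\\
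&\le O_P(\sqrt m\|u\|)+CmR_2 .\label{eq:bar}
\end{align}

Next, $\hat u$ is also a Lasso solution with design $PZ$ and response $P(y-\tilde\beta_jD)$. By (F3), $\|PZ(\hat u-\bar u)\|\le\|D\|\,|\tilde\beta_j-\beta_j|$. By (F1) and \eqref{eq:l0}, $\|\hat u-\bar u\|_1\le C(\|u\|/\mu_2)|\tilde\beta_j-\beta_j|$. Hence
\begin{equation}\label{eq:contr}
\frac{|\langle w,Z(\hat u-\bar u)\rangle|}{\langle w,D\rangle}\le C\,\frac{a_1}{a_2}\,\frac{\|u\|}{t}\,|\tilde\beta_j-\beta_j|\le\frac{\|u\|}{2t}\,|\tilde\beta_j-\beta_j| .
\end{equation}
Here $C$ does not depend on $a_1,a_2$, and we choose $a_2/a_1$ large.

The residual $r=y-X\tilde\beta$ is orthogonal to $D$ and $Z_T$, and $\|Z^Tr\|_\infty\le m\mu_2$. So $|\langle w,r\rangle|=|\langle Z\hat\eta,r\rangle|\le Cmt\|\eta\|^2$. It follows that
\[
|\tilde\beta_j-\beta_j|\le|E|+|\langle z_T,\eps\rangle|+Ct\|\eta\|^2 .
\]
Insert this into \eqref{eq:contr}, and use \eqref{eq:bar} and $\langle z_T,\eps\rangle=O_P(\sig/\sqrt n)$. We get $|E|\le|E|/2+O_P(R_2+\|u\|/\sqrt n)$, which proves (a).

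\emph{Proof of (c).} Let $\hat\gamma'$ and $w'$ correspond to $T'$. The bounds above hold for $T'$ as well. Put $\Delta=\hat\gamma'-\hat\gamma$, so that $w-w'=Z\Delta$ and
\[
\|Z\Delta\|^2=\sum_i\Delta_i\langle Z_i,w-w'\rangle .
\]
Terms with $i\in T\cap T'$ vanish. Terms with $i\notin T\cup T'$ are nonpositive, by the KKT conditions and the monotonicity of the subdifferential of $|\cdot|$. Each remaining term is at most $m\mu_1|\Delta_i|$. So $\|Z\Delta\|^2\le m\mu_1|T\triangle T'|^{1/2}\|\Delta\|$.

By \eqref{eq:l0}, $\Delta$ has at most $k_1$ nonzero entries outside $T\cup T'$. Then (F1) gives $\|Z\Delta\|\ge c\sqrt m\|\Delta\|$, and so $\|w-w'\|\le C\mu_1\sqrt{m|T\triangle T'|}$. Finally, both $\langle w,D\rangle$ and $\langle w',D\rangle$ are at least $cm$, and $\|w\|,\|w'\|\le\|D\|\le C\sqrt m$. Hence $\|z_T-z_{T'}\|\le C\|w-w'\|/m$. \qed

\subsection{Proofs of Theorems \ref{thm:bias} and \ref{thm:clt}}
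\begin{proof}[Proof of Theorem \ref{thm:bias}]
Condition on the selection fold, on the event of Lemma \ref{lem:sel}. Apply Lemma \ref{lem:fold} to the other fold with $T=\widehat S\cup\widehat U$ and $T'=S_+\cup\widehat U$. This is allowed because $|T\cup T'|\le m/4+c_0m+k_0$ and $k_0\ll m$.

Let $M=S_+\setminus\widehat S$ and $M'=U_+\setminus\widehat U$. Lemma \ref{lem:sel} gives $\|u\|\le C\rho$ and $\|\eta\|\le C\|g\|$. Hence $t\le C\tau$ and $\|u\|^2/t\le C\rho^2/\tau$. The entries indexed by $M$ and $M'$ are strong, so
\[
\lam\tau\|\beta_M\|_1\le\|\beta_M\|^2\le C\rho^2,\qquad \lam\|\gamma_{M'}\|_1\le C\|\gamma_{M'}\|^2\le C\|g\|^2 .
\]
Put $x=b/\tau$. Including $M$ in $I$ and $M'$ in $J$, we obtain
\[
R_1\le C\tau\{\cK(x,\|g\|)+\|x\|^2\},\qquad R_2\le C\tau\{\cK(g,\|x\|)+\|g\|^2\}.
\]
Use the first bound if $\|x\|\le\|g\|$ and the second otherwise. Lemma \ref{lem:B}(a) gives $\min\{R_1,R_2\}\le CB$.

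Next, with high probability,
\begin{equation}\label{eq:stab}
\|z_T-z_{T'}\|\le\frac{C\rho}{\sig\sqrt n}.
\end{equation}
For $\rho\le\sig$ this follows from Lemmas \ref{lem:sel} and \ref{lem:fold}(c). For $\rho>\sig$ it follows from Lemma \ref{lem:fold}(b). The vector $z_T-z_{T'}$ is independent of the noise in the current fold. So $\langle z_T-z_{T'},\eps\rangle=O_P(\rho/\sqrt n)$, and
\[
\hat\beta_j(T)-\beta_j=\langle z_{T'},\eps\rangle+O_P(B+\rho/\sqrt n).
\]
Let $z^*$ be one half of the concatenation of the two vectors $z_{T'}$. The set $\widehat U$ is computed from the design alone, so $z^*$ depends only on $X$ and $S_+$. Averaging over the folds and using Lemma \ref{lem:fold}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The remainder in Theorem \ref{thm:bias} is $o_P(\sig/\sqrt n)$. By \eqref{eq:stab} and Lemma \ref{lem:fold}(b), $\|\hat z\|/\|z^*\|\to1$ and $\hat\sig/\sig\to1$ in probability.

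Condition on the selection fold. Multiplying the design of the other fold by an orthogonal matrix $O$ preserves its law and maps $z_{T'}$ to $Oz_{T'}$. So the direction of $z_{T'}$ is uniform on the sphere, and $\|z^*\|_\infty/\|z^*\|=O_P(\sqrt{\log n/n})$.

Given $X$, the Berry--Esseen theorem bounds the Kolmogorov distance between $\langle z^*,\eps\rangle/(\sig\|z^*\|)$ and $N(0,1)$ by $C\|z^*\|_\infty/\|z^*\|$. This proves \eqref{eq:clt}. If $s_+\ll n$, then $|T'|\ll m$, and Lemma \ref{lem:fold}(b) gives $n\|z^*\|^2\le(1+o_P(1))\Theta_{j,j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}
We use a second moment argument for mixtures, as in \cite{CG,JM18}. The prior is built to reproduce the two given profiles exactly. Constants depend only on $G$ and $\kappa$.

\emph{Step 1: groups.} Sort the absolute values of the nonzero entries of $b/\tau$ as $x_1\ge x_2\ge\cdots$. Let $x^{\rm odd}=(x_1,x_3,\dots)$. Since $x_{2i}\le x_{2i-1}$, we have $\cB(b/\tau,g)\le2\cB(x^{\rm odd},g)$.

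Apply Lemma \ref{lem:B}(b) to $x^{\rm odd}$ and $g$. Then let each $x_{2i}$ form a further group of its own, with empty $g$-part. Discard zero entries and empty groups. We obtain $L\le p^\kappa$ pairs $(x^{(l)},g^{(l)})$. Their norms $r_l=\|x^{(l)}\|$ and $r_l'=\|g^{(l)}\|$ satisfy
\[
r_l^2+r_l'^2\le4\lam^2,\qquad \Delta:=\tfrac12\sum_lr_lr_l'\ge\frac{B}{32\tau}.
\]

\emph{Step 2: the priors.} Let $N=\lfloor p^{1-\kappa}/2\rfloor$. For each $l$, reserve $N$ disjoint blocks of coordinates. Each block has a first part of the length of $x^{(l)}$ and a second part of the length of $g^{(l)}$. At most $p/2$ coordinates are used. Let $\cZ$ be the matrix of these columns.

The blocks are independent and centered Gaussian. A block of group $l$ has covariance $I+\frac12(e_le_l'^T+e_l'e_l^T)$. Here $e_l$ is $x^{(l)}/r_l$ placed on the first part, and $e'_l$ is $g^{(l)}/r'_l$ placed on the second part. If one part is empty, the covariance is $I$.

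Fix $\varsigma\in\{+1,-1\}$. Independently for each $l$, choose one of its $N$ blocks uniformly. Let $\beta^\circ$ equal $\varsigma\tau x^{(l)}$ on the first parts of the chosen blocks. Let $\gamma^\circ$ equal $g^{(l)}$ on their second parts. Both vanish elsewhere. With $v^\circ\sim N(0,I_n)$ independent of $\cZ$ and $\eps$, put
\[
D=\cZ\gamma^\circ+v^\circ,\qquad y^\circ=\beta_jD+\cZ\beta^\circ+\eps .
\]

The strong entries use fixed coordinates outside the blocks. For each strong entry $\theta^0_i$, create a column equal to $\theta^0_iD$ plus independent standard normal noise, and give it regression coefficient zero. All other columns are independent standard normal. Place the strong entries of $\beta^0$ on fixed ones among these, and add their contribution to $y^\circ$ to form $y$.

Reading off the joint density shows that $\Theta_{-j,j}$ consists of $-\gamma^\circ$, the negatives of the strong entries of $\theta^0$, and zeros. A row of $X$ is obtained from a Gaussian vector, whose covariance has spectrum in $[1/2,3/2]$, by two maps $I+F$ with $F^2=0$ and $\|F\|_{\rm op}\le G$. So every model constructed lies in $\Xi$.

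The full data are obtained from $(\cZ,D,y^\circ)$ by a randomization that does not depend on $\varsigma$, $\beta_j$ or the chosen blocks. It therefore suffices to consider $(\cZ,D,y^\circ)$. Let $\P_\varsigma$ be its law under the mixture. Let $\Q_\varsigma$ be the product of the laws of $\cZ$ and of $(D,y^\circ)$.

\emph{Step 3: $\P_\varsigma$ is close to $\Q_\varsigma$.} A row of $W=(D,(y^\circ-\beta_jD)/\tau)$ has covariance
\[
\Gamma=\diag(1,\sig^2/\tau^2)+\sum_l\Gamma_l=\begin{pmatrix}V&\varsigma\Delta\\ \varsigma\Delta&1\end{pmatrix},\qquad
\Gamma_l=\begin{pmatrix}r_l'^2&\varsigma r_lr_l'/2\\ \varsigma r_lr_l'/2&r_l^2\end{pmatrix},
\]
where $V=1+\|g\|^2$. This does not depend on the chosen blocks. Since $\Gamma_l\succeq\frac12\diag(r_l'^2,r_l^2)$, we have $\Gamma\succeq I/2$.

Whiten $\cZ$ and $W$ separately. For a given choice of blocks, a row then has covariance $I+\left(\begin{smallmatrix}0&H\\H^T&0\end{smallmatrix}\right)$ with $\|H\|_{\rm op}<1$. For two choices, with densities $\phi_H$ and $\phi_{H'}$, a Gaussian integral gives
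\[
\int\frac{\phi_H\phi_{H'}}{\phi_0}=\det(I-H^TH')^{-1}.
\]
Let $\mathcal I$ be the set of groups for which the two choices agree, and let $\Gamma_{\mathcal I}=\sum_{l\in\mathcal I}\Gamma_l$. The blocks are independent, so $H^TH'=\Gamma^{-1/2}\Gamma_{\mathcal I}\Gamma^{-1/2}$. Hence, for two independent choices,
\[
1+\chi^2(\P_\varsigma,\Q_\varsigma)=\E\Big[\Big(\frac{\det\Gamma}{\det(\Gamma-\Gamma_{\mathcal I})}\Big)^{n}\Big].
\]

We claim that the ratio of determinants is at most $e^{C\lam^2k}$, where $k=|\mathcal I|$. If $\lam^2k\le1/16$, then $\mathrm{Tr}(\Gamma^{-1}\Gamma_{\mathcal I})\le8\lam^2k\le1/2$, and the ratio is at most $e^{16\lam^2k}$.

Now let $\lam^2k>1/16$. At most $k$ of the single-entry groups $x_{2i}$ belong to $\mathcal I$. By the second inequality in \eqref{eq:poly},
\[
\frac{\sig^2}{\tau^2}+\sum_{l\notin\mathcal I}r_l^2\ \ge\ \frac{\sig^2}{\tau^2}+\sum_{i>k}x_{2i}^2\ \ge\ \frac12\Big(\frac{\sig^2}{\tau^2}+\sum_{i>2k+1}x_i^2\Big)\ \ge\ \frac12e^{-3\lam^2k}.
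\]
So $\det(\Gamma-\Gamma_{\mathcal I})\ge e^{-3\lam^2k}/8$, while $\det\Gamma\le1+G^2$. The claim follows.

Since $k$ is binomial with parameters $L$ and $1/N$,
\[
1+\chi^2(\P_\varsigma,\Q_\varsigma)\le\E\,p^{CA^2k}\le\exp\big(p^{\kappa+CA^2}/N\big).
\]
This tends to $1$ if $CA_0^2<1-2\kappa$. So the total variation distance between $\P_\varsigma$ and $\Q_\varsigma$ tends to zero.

\emph{Step 4: conclusion.} For $h\ge0$, put $d=\tau\Delta/V+h$ and $\beta_j=-\varsigma d$. Under $\Q_\varsigma$, the entries of $D$ are $N(0,V)$. Given $D$, the entries of $y^\circ$ have means $-\varsigma hD_i$ and variance $\tau^2(1-\Delta^2/V)\ge\tau^2/2$. So the Kullback--Leibler divergence between $\Q_+$ and $\Q_-$ is at most $4nh^2V/\tau^2$.

For (a), take $h=\tau/(8\sqrt{nV})$, so that $d\ge c(\tau/\sqrt n+B)$. By Pinsker's inequality and Step 3, $\P_+$ and $\P_-$ are within $1/5$ in total variation for large $n,p$. The events $\{|\check\beta+d|<d\}$ and $\{|\check\beta-d|<d\}$ are disjoint. Hence the error is at least $d$ with probability at least $2/5$ under one of the two mixtures. Similarly, an interval with coverage $3/4$ contains both $-d$ and $d$ with $\P_+$-probability at least $3/10$.

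For (b), take $h=0$. Then $\Q_+=\Q_-$ and $d\ge cB$. If $(\check\beta,\check e)$ existed, we would have
\[
\P_+(\check\beta\le d)=\P_-(\check\beta\le d)+o(1)\to1/2 .
\]
But $\beta_j=-d$ under $\P_+$, so $\P_+(\check\beta\le d)\ge\Phi(2d\sqrt n/(C'\sig))-o(1)$. This stays bounded away from $1/2$, a contradiction. \qed

\appendix
\section{Proofs of technical lemmas}

\subsection{A lemma on the Lasso}
The following bounds are standard. We include the short proof.

\begin{lemma}\label{lem:lasso}
Let $\hat x$ minimize $\|f+e-Vx\|^2/(2m)+\mu\|x\|_1$, where $\|V^Te\|_\infty\le m\mu/2$. Then
\[
\|f-V\hat x\|^2+m\mu\|\hat x\|_1\le\|f\|^2 .
\]
Suppose also that $\|V_J\|_{\rm op}^2\le C_1m$ for all $|J|\le k_1$, and that $k:=4C_1\|f\|^2/(m\mu^2)<k_1$. Then $\|\hat x\|_0\le k$.
\end{lemma}
\begin{proof}
Comparing $\hat x$ with $0$ gives $\|f-V\hat x\|^2+2m\mu\|\hat x\|_1\le\|f\|^2+2\langle e,V\hat x\rangle$. The last term is at most $m\mu\|\hat x\|_1$, which proves the first claim.

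On the support of $\hat x$, the KKT conditions give $|\langle V_i,f-V\hat x\rangle|\ge m\mu/2$. So any subset $J$ of the support with $|J|\le k_1$ satisfies $|J|m^2\mu^2/4\le C_1m\|f\|^2$, that is, $|J|\le k$. Since $k<k_1$, the whole support has size at most $k$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:B}}
(a) For every $I$, $\|x\|^2\le\lam\|x_I\|_1+\|g\|\|x_{I^c}\|$. This is the first inequality. Let $I,J$ attain the minimum in $\cB(x,g)$. If $\|g_{J^c}\|^2\ge\|g\|^2/2$, then $\cB(x,g)\ge\cK(x,\|g\|)/\sqrt2$. Otherwise
\[
\cB(x,g)\ge\lam\|g_J\|_1\ge\|g_J\|^2\ge\|x\|\|g\|/2\ge\cK(x,\|g\|)/2 .
\]

(b) By symmetry we may assume $\|x\|\le\|g\|$. If $\|g\|\le\lam$, a single group works. Otherwise let $L=\lceil\|g\|^2/\lam^2\rceil\le2\|g\|^2/\lam^2$. Sort the absolute values of each vector in decreasing order, and put the ranks $l,l+L,l+2L,\dots$ in group $l$. By monotonicity,
\[
\frac1L\sum_{i\ge l}g_i^2\le\|g^{(l)}\|^2\le g_l^2+\frac{\|g\|^2}{L}\le2\lam^2,
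\]
and the same bounds hold for $x$.

For $l\le\lceil L/2\rceil$ we have $\sum_{i<l}g_i^2\le(L-1)\lam^2/2\le\|g\|^2/2$. Hence $\|g^{(l)}\|\ge\lam/2$ for these $l$. The norms $\|x^{(l)}\|$ are nonincreasing in $l$, and each is at least $(x_l+\|x_{I^c}\|/\sqrt L)/2$, where $I=\{1,\dots,L\}$. Therefore
\[
\sum_l\|x^{(l)}\|\|g^{(l)}\|\ge\frac\lam4\sum_{l\le L}\|x^{(l)}\|\ge\frac18\big(\lam\|x_I\|_1+\lam\sqrt L\,\|x_{I^c}\|\big)\ge\frac{\cB(x,g)}8,
\]
where the last step uses $\lam\sqrt L\ge\|g\|$. \qed

\end{document}
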